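# Counting the competitive divisions of bads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under additive utilities, Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya showed that the Competitive Rule selects a single utility profile when goods outweigh bads, and may select many otherwise. We ask how many it selects, in the worst case and in typical problems, when $n$ agents divide $m$ bads.

If each agent's preferences are drawn uniformly from the simplex, we obtain the expected number of competitive profiles in closed form, for all $n$ and $m$. It tends to $3^{n-1}$ when the bads are numerous, and grows like $(2.36\ldots)^n$ when $m=n$.

For a fixed number of bads, the largest possible number of profiles is $n^{m-1}$ up to logarithmic factors. The typical number is of order $n^{(m-1)/2}$, and any chosen bad can carry nearly the entire price of the manna. For other, regular, distributions of preferences we express the limit of the expected number as a sum of ratios of determinants.

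## 1 Introduction

Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya [1] sort the problems of dividing goods and bads into positive, null and negative ones. In the first two classes the Competitive Rule determines everyone's welfare. In the third it selects all the efficient critical points of the product of disutilities, and someone must still choose among them. This matters little if multiple outcomes occur only in contrived examples. It matters a great deal if they are the norm.

We study this question in the basic negative problems, those with bads only. Examples with about $2^{\min\{n,m\}}$ competitive profiles are given in [2, 3], along with the exact maximum when $n=2$ or $m=2$. The enumeration algorithms of Brânzei and Sandomirskiy [4] and of Garg and McGlaughlin [8] give polynomial upper bounds when $n$ or $m$ is fixed. Chaudhury, Garg, McGlaughlin and Mehta [5] prove that the number of equilibria is generically odd. Finding a single equilibrium, for general budgets, was recently shown to be CLS-complete [10, 11]. We know of no earlier theorem on the number of competitive profiles in a random problem. Our counterparts in other models are the results of Pittel [14] on stable matchings and of McLennan [12] on Nash equilibria.

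**The result.** Suppose each agent spreads one unit of disutility over the bads, uniformly at random. We compute the mean number of competitive profiles exactly. With as many bads as agents it is exponential.

A large population does not restore uniqueness. With $m$ fixed, a typical problem has of order $n^{(m-1)/2}$ profiles, roughly the square root of the worst case. The choice among them also has large welfare consequences. For each bad $a$ there is, with probability tending to one, a competitive division in which almost everyone works on $a$ alone. An agent's disutility can thus be governed by the bad she minds least, or by the one she minds most.

The uniform distribution is a critical case, because expected supply and demand agree at every price. For regular distributions the mean has a finite limit, which we compute as well.

**Some simple examples.** Take $m=n$. Let agent $i$ have disutility $1$ for bad $i$ and $2$ for every other bad. Equal prices are competitive.

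Now pick disjoint nonempty sets $B,H\subset\{1,\dots,n\}$. Set the price to $\pi$ on $B$, to $2\pi$ on $H$ and to $1$ elsewhere, where
$$\pi=\frac{|B|+|H|}{|B|+2|H|}\in\left(\tfrac12,1\right).$$
Each agent outside $B$ earns $1$ on her own bad. Each agent in $B$ takes all of her own bad and completes her income on $H$, at the same disutility per unit of pay. This is competitive. So there are at least $3^n-2^{n+1}+2$ profiles, more than in the earlier examples. For $n=3$ we get $13$, which is the maximum by statement $i)$ of our Theorem.

Next draw a problem with two agents and two bads at random. With probability $\frac12$ the agents disagree about which bad is lighter, and there are three profiles. Otherwise there is one. The mean is $2$. The Appendix continues this sequence.

## 2 The model

The agents are $N=\{1,\dots,n\}$ and the bads are $A=\{1,\dots,m\}$, with one unit of each. A problem is a matrix $d\in\mathbb R_{++}^{N\times A}$ of marginal disutilities. A feasible allocation is $z\in\mathbb R_+^{N\times A}$ with $\sum_i z_{ia}=1$ for all $a$. We reverse the signs used in [1], so that prices are payments and each agent must earn $1$.

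**Definition 1.** *A price $p\in\mathbb R^A_{++}$ is competitive if there is a feasible $z$ such that, for every $i$, $p\cdot z_i=1$, and $z_{ia}>0$ only if $a$ minimizes $d_{ia}/p_a$.*

We say that $i$ *chooses* the bads minimizing this ratio. Her disutility is $U_i=\min_a d_{ia}/p_a$. At a competitive price,
$$\sum_a p_a=n,\qquad d_{ia}\ge U_ip_a\ \text{ for all } i,a. \tag{1}$$
Let $G(p)$ be the bipartite graph of the pairs $ia$ with $d_{ia}=U_ip_a$. It carries the *earnings* $p_az_{ia}$, so it has no isolated vertex. Hence $p_a=\min_i d_{ia}/U_i$, and competitive prices and profiles determine each other. We write $\kappa(d)$ for their number.

**Lemma 1.** *Distinct competitive prices have distinct graphs.*

**Proof.** Suppose $(p,U,z)$ and $(p',U',z')$ have the same graph. Then $\sum_iU_i'/U_i=\sum_i p\cdot z_i'=n$, and likewise $\sum_iU_i/U_i'=n$. Since $s+1/s>2$ for positive $s\neq1$, we get $U=U'$. ∎

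We often use logarithmic prices $t\in\mathbb R^A$, and put
$$\sigma_a(t)=\frac{e^{t_a}}{\sum_be^{t_b}},\qquad p=n\sigma(t).$$

## 3 The result

**Definition 2.** *In the uniform random problem the $d_{ia}$ are independent exponential variables of mean one.*

Rescaling an agent's disutilities changes nothing. So this is the same as drawing each row of $d$ uniformly from the simplex. By the familiar logit formula, an agent then chooses $a$ at $t$ with probability $\sigma_a(t)$.

For other distributions, normalize $t_1=0$. Suppose the vectors $(\log(d_{ia}/d_{i1}))_{a\ge2}$ are independent across agents, with a common continuous density of compact support. Let $D_a(t)$ be the probability of choosing $a$. Let $L(t)$ and $S(t)$ be the Jacobians of $(D_a)_{a\ge2}$ and $(\sigma_a)_{a\ge2}$ with respect to $(t_a)_{a\ge2}$. We call the distribution *regular* if $\det(S-L)\ne0$ wherever $D=\sigma$.

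**Theorem.**

$i)$ *The maximum $K(n,m)$ of $\kappa(d)$ over all problems satisfies*
$$K(n,m)\le\sum_{c=1}^{\min\{n,m\}}\frac{(n+m-c-1)!}{(n-c)!\,(m-c)!\,(c-1)!}. \tag{2}$$
*For fixed $m$ there is $C$ such that, for large $n$,*
$$\frac{n^{m-1}}{(\log n)^C}\le K(n,m)\le Cn^{m-1}.$$
*The same holds with the roles of $n$ and $m$ exchanged.*

$ii)$ *In the uniform random problem, for all $n,m\ge1$,*
$$\mathbb E\,\kappa=3^{n-1}+2\sum_{k=1}^{n-1}(-1)^{n-k}\binom nk\Big(1+\frac kn\Big)^{n-k-1}\Big(2+\frac kn\Big)^{k-1}\Big(\frac kn\Big)^m. \tag{3}$$
*In particular $\mathbb E\,\kappa\to3^{n-1}$ as $m\to\infty$. For $m=n$ we have $\mathbb E\,\kappa=\Theta(\gamma^n)$, where $\gamma=2.36\ldots$*

$iii)$ *Fix $m\ge2$ and $\varepsilon>0$. There is $C$ such that, for large $n$, the uniform random problem has both of the following properties with probability at least $1-\varepsilon$:*

- *$\kappa\le Cn^{(m-1)/2}$;*
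- *for every bad $a$, at least $n^{(m-1)/2}/C$ competitive prices satisfy $p_a\ge(1-\varepsilon)n$.*

$iv)$ *Fix $m\ge2$ and a regular distribution. Then*
$$\lim_{n\to\infty}\mathbb E\,\kappa=\sum_{t:\,D(t)=\sigma(t)}\frac{\det(S(t)+L(t))}{|\det(S(t)-L(t))|}. \tag{4}$$

*Remark 1.* The matrix $S$ is positive definite and $L$ is positive semidefinite (see Step 6). Each term of (4) equals $\prod_j(1+\lambda_j)/|1-\lambda_j|$, where the $\lambda_j\ge0$ are the eigenvalues of $S^{-1}L$. It exceeds one unless $L=0$. So the mean can stay above one even when the limit economy has a unique equilibrium.

*Remark 2.* We leave two questions open for $m=n$. The example above and (2) place the growth rate of $K(n,n)$ between $3$ and $3+2\sqrt2$, and we do not determine it. Also, we prove exponential growth there for the mean only, not with high probability.

## 4 Proof

We start with an index formula, in the tradition of Dierker [7]. It refines the parity result of [5]. Write $c(p)$ for the number of connected components of $G(p)$.

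**Lemma 2.** *For almost every $d$, the graph of each competitive price is a forest with positive earnings on all its edges, and*
$$\sum_{p\text{ competitive}}(-1)^{c(p)}=-1. \tag{5}$$

**Proof.** Let $G$ be a forest on $N\cup A$ without isolated vertices. There is a unique positive pair $(U,p)$ such that $d_{ia}=U_ip_a$ on $G$ and, in each component, the prices sum to the number of agents. This pair depends only on the entries of $d$ on $G$.

For almost every $d$, no such pair satisfies a further equality $d_{ia}=U_ip_a$, and no cycle of such equalities is possible. Then every competitive graph is a forest. Its earnings are all positive, because otherwise their support would be a smaller forest whose pair satisfies a further equality.

Now let
$$h(t)=\sum_i\max_a(t_a-\log d_{ia}).$$
The subdifferential $\partial h(t)$ is the set of aggregate earnings compatible with the agents' choices at $t$. Every $\xi\in\mathbb R^A$ has a unique proximal decomposition $\xi=t+y$ with $y\in\partial h(t)$, and it is continuous in $\xi$. We restrict to $\sum_a\xi_a=n$, so that $\sum_at_a=0$, and put
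$$F(\xi)=n\sigma(t)-y.$$
This map takes values in the zero-sum hyperplane. Its zeros correspond bijectively to the competitive prices.

When $\xi$ is large, so is $t$. Its ordered coordinates then have a gap so wide that nobody chooses a bad below it. Let $B$ be the set of bads above the gap. Then $\sum_By_a=n$ and $\sum_Bt_a>0$. Both $F(\xi)$ and $\frac nm\mathbf 1-\xi$ therefore have a negative sum over $B$. By linear homotopy, $F$ has degree $(-1)^{m-1}$.

Consider a zero whose forest has $c$ components. Split the zero-sum hyperplane as $V\oplus V^\perp$, where $V$ consists of the vectors constant on each component. Then $\dim V^\perp=m-c$. A small move of $t$ in $V$ preserves the graph. A small move of $y$ in $V^\perp$ can be absorbed by the positive earnings. So these moves give the proximal decomposition near the zero.

The derivative of $F$ is thus block triangular. Its diagonal blocks are the compression of $n\sigma'(t)$ to $V$, which is positive definite, and $-I$ on $V^\perp$. The local degree is $(-1)^{m-c}$. Summing over the zeros gives (5). ∎

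**Proof of the Theorem**

*Step 1: Statement $i)$. The upper bound.*

Lift the vertex $(i,a)$ of the product of simplices $\Delta^{n-1}\times\Delta^{m-1}$ to height $\log d_{ia}$. By (1), each competitive graph is the vertex set of a cell of the resulting regular subdivision. It has no isolated vertex, so this cell is not contained in the boundary.

Perturb the heights to refine the subdivision into a triangulation. This does not decrease the number of interior cells. By the count of Develin and Sturmfels [6], a regular triangulation of this product has exactly
$$\frac{(n+m-c-1)!}{(n-c)!\,(m-c)!\,(c-1)!}$$
interior faces with $n+m-c$ vertices. With Lemma 1 this proves (2). The sum is $O(n^{m-1})$ for fixed $m$, and it is symmetric in $n$ and $m$.

*Step 2: Statement $i)$. The lower bounds.*

We approximate a continuous economy in which all prices clear the market, and then make its excess demand oscillate. Let $r\ge2$ be the fixed one of $n,m$, and let $M$ be the other. We work with points $w\in\mathbb R^r$ modulo constants. A *box* is a set defined by bounds on the differences $w_j-w_l$.

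*Substep 2.1: For every probability measure $\mu$ there are $M$ points such that each box $R$ contains $M\mu(R)$ of them, up to an error $\Delta=(\log M)^{O(1)}$.*

Boxes are axis-parallel in the $q=\binom r2$ differences. Any $J$ points of $\mathbb R^q$ can be two-colored with imbalance $O(\log^qJ)$ in every axis-parallel box (see [13]). So we can discard half of $J$ points while changing the empirical measure of each box by $O(J^{-1}\log^qJ)$.

Start with a sample of $2^kM$ points, so large that its empirical measure is within $1/M$ of $\mu$ on all boxes. Halve it $k$ times. The errors sum to $O(M^{-1}\log^qM)$.

*Substep 2.2: Two nearly balanced economies.*

Fix a small $\eta\in(0,1)$. Consider vectors $t$ with $t_1=0$ and $t_j\in[0,\eta]$. Say that $w$ *selects* the indices minimizing $w_j-t_j$.

If $m$ is fixed, the points are agents, with disutilities $e^{w_a}$. Let $\mu$ be the law of the logarithms of independent exponentials. Let $Z_j(t)$ be the aggregate earning on bad $j$ minus $n\sigma_j(t)$. For the points of Substep 2.1 we have $|Z_j|\le\Delta$, however ties are resolved.

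If $n$ is fixed, the points are bads. We normalize $\min_iw_i=0$ and give agent $i$ disutility $e^{w_i}$. A bad goes to the agents it selects, at price $\min_ie^{w_i-t_i}$. Let $Z_j(t)$ be agent $j$'s earning minus the average earning. Take for $\mu$ the density proportional to $e^{\min w-\bar w}$, where a bar denotes the mean of the coordinates. Under $\mu$, agent $j$'s expected earning is proportional to
$$\int_{w\text{ selects }j}e^{w_j-\bar w-t_j}\,dw=e^{-\bar t}\int_{w_j=\min w}e^{w_j-\bar w}\,dw,$$
which does not depend on $j$. When $w$ selects $j$ we have $0\le w_j-\min w\le\eta$. The set where, in addition, $w_j-\min w\le s$ is a box. Integrating the error over $s$ gives $|Z_j|=O(\Delta)$.

In both cases $Z$ is an upper hemicontinuous correspondence with compact convex values, and its coordinates sum to zero. A zero of $Z$ gives a competitive division, after rescaling prices in the second case. Distinct zeros give distinct profiles, since $e^t$ is proportional to $p$ in the first case and to $U$ in the second.

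*Substep 2.3: Rounding.*

For $j\ge2$ consider the slab
$$R_j=\{w:\ 0\le w_j-w_1<\eta,\quad 1\le w_l-w_1\le2\ \text{ for } l\ne1,j\}.$$
Its points select only $1$ or $j$. The density of $\mu$ on the slabs is bounded above and below by positive constants independent of $\eta$. Cut $[0,\eta)$ into intervals of length $\delta$. For each point in $R_j$, change $w_j$ so that $w_j-w_1$ becomes the midpoint of its interval.

Suppose $t_j$ is at the first quarter of an interval. Then rounding moves at least $c_0M\delta-\Delta$ points from $j$ to $1$, and none the other way, where $c_0>0$ does not depend on $\eta$. If $t_j$ is at the third quarter, the reverse happens. Points in the other slabs never select $j$.

When $n$ is fixed, each moved bad has price at least $e^{-\eta}$. Rounding also changes $O(\eta M+\Delta)$ prices by $O(\delta)$ each.

Choose $\eta$ small, and then $\delta$ of order $C\Delta/M$ with $C$ large. After rounding, $Z_j<0$ whenever $t_j$ is at a first quarter, and $Z_j>0$ whenever it is at a third quarter. These points delimit $(\eta/\delta)^{r-1}$ disjoint cubes. Each cube contains a zero of $Z$, by the Poincaré–Miranda theorem for correspondences. So there are at least a constant times $(M/\Delta)^{r-1}$ competitive profiles.

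*Step 3: Statement $ii)$. We prove formula (3).*

Fix a forest $G$ without isolated vertices. Let $(U,p)$ be its pair, as in Lemma 2. The balance equations determine the earnings on its edges. Up to a null event, $G$ is a competitive graph if and only if these earnings are positive and $d_{ia}>U_ip_a$ off $G$.

Multiply the density of the entries on $G$ by the conditional probability of the second requirement. The result is
$$\exp\Big(-\sum_{i,a}U_ip_a\Big)=\exp\Big(-n\sum_iU_i\Big),$$
which factors over the components of $G$.

Take a component with $k$ agents and $l$ bads. Scaling its $k+l-1$ entries scales its $U_i$, and leaves its prices and earnings unchanged. So its integral equals $n^{1-k-l}$ times a number that depends only on the labeled tree, and not on $n$ or $m$.

Let $\omega_{kl}\ge0$ be the sum of these numbers over all trees with $k$ agents and $l$ bads, and put
$$T(x,y)=\sum_{k,l\ge1}\omega_{kl}\frac{x^ky^l}{k!\,l!}.$$
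The exponential formula gives, for any $\theta$,
$$\mathbb E\sum_{p\text{ competitive}}\theta^{c(p)}=\frac{n!\,m!}{n^{n+m}}\,[x^ny^m]\,e^{\theta nT}. \tag{6}$$

By Lemma 2, this equals $-1$ at $\theta=-1$, for all $n,m\ge1$. These identities determine $T$. Indeed, the identity for $(n,m)$ contains $\omega_{nm}$ with a nonzero coefficient, and otherwise only coefficients with smaller indices.

We claim that $T=v-u$, where the formal series $u,v$ solve
$$u=xe^{v},\qquad v=xe^{y}e^{2v-u}. \tag{7}$$
The series $v-u$ vanishes at $x=0$ and at $y=0$, as required.

Regard $X=x$ and $Y=xe^y$ as independent variables. The Lagrange–Good inversion formula [9] gives, for $j+k=n$,
$$
\begin{aligned}
{[X^jY^k]}\,e^{\lambda(v-u)}&=[u^jv^k]\,(1-2v+uv)\,e^{(\lambda+n+k)v-(\lambda+k)u}\\
&=\frac{(-1)^j}{j!\,k!}\,\lambda(\lambda+n)(\lambda+k)^{j-1}(\lambda+n+k)^{k-1}.
\end{aligned}
$$
Now $m!\,[y^m]e^{ky}=k^m$. So with $v-u$ in place of $T$, the right side of (6) is
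$$\theta(\theta+2)^{n-1}+\theta(\theta+1)\sum_{k=1}^{n-1}(-1)^{n-k}\binom nk\Big(\theta+\frac kn\Big)^{n-k-1}\Big(\theta+1+\frac kn\Big)^{k-1}\Big(\frac kn\Big)^m .$$
At $\theta=-1$ this equals $-1$, which proves the claim. At $\theta=1$ it is (3).

*Step 4: Statements $ii)$ and $iii)$. The growth of the mean.*

*Substep 4.1: The case $m=n$.*

Equations (7) can be written
$$T=u(e^{y+T}-1),\qquad u=xe^{u+T}. \tag{8}$$
This is a fixed point system with nonnegative coefficients. Put
$$u_0=\frac{1-s}{1+s},\qquad v_0=\frac1{1+2s},$$
where $s=0.740\ldots$ solves $\log(v_0/u_0)-v_0+u_0=s$. Then $(v_0-u_0,\,u_0)$ solves (8) at $x_0=u_0e^{-v_0}$, $y_0=s$.

The Jacobian $J$ of (8) in $(T,u)$ is nonnegative there. Its diagonal entries are $v_0,u_0<1$, and $\det(I-J)=1-2v_0+u_0v_0>0$. So its spectral radius is below one. By convexity this solution is the least nonnegative one, and by the implicit function theorem it persists nearby. Hence the series $T$ converges in a neighborhood of $(x_0,y_0)$, with $T(x_0,y_0)=v_0-u_0$.

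Differentiating (7) gives $xT_x=yT_y=1$ at this point. Thus
$$\exp\big(T(x_0x,y_0y)-T(x_0,y_0)\big)$$
is the generating function of a random vector with mean $(1,1)$ and finite variance. Its support contains $(0,0)$, $(1,1)$, $(1,2)$ and $(2,1)$. By the local limit theorem, a sum of $n$ independent copies equals $(n,n)$ with probability $\Theta(1/n)$.

With (6) and Stirling's formula we obtain $\mathbb E\,\kappa=\Theta(\gamma^n)$, where
$$\gamma=\frac{e^{2v_0-u_0-2}}{s\,u_0}=2.36\ldots$$

*Substep 4.2: For fixed $m$, $\mathbb E\,\kappa=O(n^{(m-1)/2})$.*

Let $\tau=xe^\tau$ be the tree function, and put $\delta=1-\tau$. Write $v=\tau+a$, so that $u=\tau e^a$. Then
$$y=\log(1+a/\tau)-2a+\tau(e^a-1),\qquad T=\delta a-\tau(e^a-1-a).$$
In the first series the coefficient of $a$ is $\delta^2/\tau$, and that of $a^2$ is divisible by $\delta$.

Substitute $a=\delta\alpha$. Then $y/\delta^3=\alpha/\tau+\cdots$ and $T/\delta^2$ are power series in $\alpha$ whose coefficients are Laurent polynomials in $\tau$. Inverting the first one, we get
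$$[y^m]\,T^c=P_{c,m}(\tau)\,\delta^{2c-3m}\qquad(1\le c\le m).$$
Here $P_{c,m}$ is a polynomial, because the left side is a power series in $x$.

The tree function has a unique dominant singularity, at $1/e$, where $\delta\sim\sqrt{2(1-ex)}$. Standard singularity analysis gives
$$[x^ny^m]\,T^c=O(e^nn^{3m/2-c-1}).$$
In (6) this is multiplied by $O(e^{-n}n^{1/2-m+c})$. So each of the $m$ terms is $O(n^{(m-1)/2})$. Markov's inequality now gives the upper bound in $iii)$.

*Step 5: Statement $iii)$. The lower bound.*

By symmetry and a union bound, it is enough to treat $a=1$. Constants in this step depend only on $m$.

Let $k$ be a vector of positive integers summing to $n$. Let $\mathcal C_k$ be the event that, at price $k$, exactly $k_a$ agents choose $a$, for every $a$. On this event $k$ is competitive. The agents' choices are independent, with probabilities $k_a/n$.

For $0<\eta\le1/(8m)$, let $B_\eta$ be the set of such $k$ with $\eta n\le k_a\le2\eta n$ for all $a\ge2$. Let $X_\eta$ count the events $\mathcal C_k$, $k\in B_\eta$, that occur. For fixed $\eta$, Stirling's formula gives, uniformly on $B_\eta$,
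$$\mathbb P(\mathcal C_k)\sim(2\pi n)^{-(m-1)/2}\prod_a(k_a/n)^{-1/2}. \tag{9}$$
Hence $\mathbb EX_\eta\ge c_0(\eta n)^{(m-1)/2}$ for large $n$.

*Substep 5.1: $\mathbb EX_\eta^2\le C(\mathbb EX_\eta)^2$ for large $n$.*

Take $k,k'\in B_\eta$. Put $q_a=k_a/k_1$, $q'_a=k'_a/k'_1$ and $\delta_a=|q_a-q'_a|$ for $a\ge2$. Both $q_a$ and $q_a'$ lie in $[\eta,3\eta]$.

Condition on the choices at $k'$, and assume they satisfy $\mathcal C_{k'}$. Form disjoint groups $N_a$, $a\ge2$, as follows. If $q_a<q'_a$, take the agents who chose $a$. Otherwise take $\lfloor k'_1/m\rfloor$ of those who chose $1$.

The ratios $\rho_b=d_{ib}/d_{i1}$, $b\ge2$, have joint density $(m-1)!\,(1+\sum_b\rho_b)^{-m}$. This is bounded below on $[0,2]^{m-1}$. Consider the events on which $\rho_b\in[1,2]$ for $b\ne a$, while $\rho_a$ is below both $q_a$ and $q'_a$, or between them, or in $[1,2]$. They show that, at price $k$, a member of $N_a$ chooses each of $1$ and $a$ with conditional probability at least $c_1n\delta_a/|N_a|$.

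We may therefore generate her choice so that, with twice this probability, she tosses a fair coin between $1$ and $a$. The number $M_a$ of tosses in $N_a$ is binomial with mean $2c_1n\delta_a$, independently across groups. Given who tosses and all the other choices, the counts for $a\ge2$ are independent shifted fair binomials. Thus
$$\mathbb P(\mathcal C_k\mid\mathcal C_{k'})\le\prod_{a\ge2}\mathbb E\,(1+M_a)^{-1/2}\le C\prod_{a\ge2}(1+n\delta_a)^{-1/2}.$$

Since $k_a=nq_a/(1+\sum_{b\ge2}q_b)$, each unit cube contains a bounded number of the vectors $nq$. Also $n\delta_a\le3\eta n$. So the sum of these conditional probabilities over $k\in B_\eta$ is $O((\eta n)^{(m-1)/2})$. This proves the claim.

*Substep 5.2: If $\eta'\le\eta^2$, then $\mathbb E[X_\eta X_{\eta'}]\le(1+O(\eta)+o(1))\,\mathbb EX_\eta\,\mathbb EX_{\eta'}$.*

Take $k\in B_\eta$ and $k'\in B_{\eta'}$, and condition as before. Choosing $1$ at $k'$ has probability $1-O(\eta^2)$. So each of the $k'_1=n(1-O(\eta^2))$ agents who did so chooses $a$ at $k$ with probability $(k_a/n)(1+O(\eta))$.

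The counts of these agents form a multinomial vector. By the local limit theorem and (9), its largest atom is at most $(1+O(\eta)+o(1))\,\mathbb P(\mathcal C_k)$. Adding the independent choices of the other agents cannot increase the largest atom. The claim follows by summing over $k$ and $k'$.

*Substep 5.3: Combining scales.*

Take $J$ scales with $\eta_{j+1}=\eta_j^2$, and put
$$Y=\frac1J\sum_{j=1}^J\frac{X_{\eta_j}}{\mathbb EX_{\eta_j}}.$$
Then $\mathbb EY=1$ and $\operatorname{Var}Y\le C/J+O(\eta_1)+o(1)$. Choose $J$ large and $\eta_1\le\varepsilon/(2m)$ small. By Chebyshev's inequality, $Y\ge\frac12$ with probability as close to one as we wish. On this event some $X_{\eta_j}$ is at least $\frac{c_0}2(\eta_Jn)^{(m-1)/2}$. All the prices it counts have $p_1\ge(1-\varepsilon)n$.

*Step 6: Statement $iv)$.*

Every bad must be chosen with positive probability at a competitive $t$, and also at a solution of $D=\sigma$. As the density has compact support, all these points lie in a fixed compact set, to which we restrict $t$. By regularity, $D=\sigma$ has finitely many solutions.

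For a set $e$ of at least two bads, let $\ell_e(t)$ be the density of agents who choose exactly the bads in $e$. It is taken with respect to their $|e|-1$ logarithmic disutility ratios within $e$. It is bounded and continuous, and $\partial D_a/\partial t_b=-\ell_{ab}$ for $a\ne b$. So $L$ and $S$ are the reduced Laplacians of the complete graph on $A$, with weights $\ell_{ab}$ and $\sigma_a\sigma_b$ respectively.

In a competitive forest, call an agent a *link* if she has at least two neighbors. The neighbor sets of the links form a hyperforest $\Gamma$ on $A$. If it has $c$ components and $r$ links, then $r\le m-c$. Equality holds exactly when every link has two neighbors.

Fix $\Gamma$, the identities of the links, and the number $k_B$ of agents in each component $B$. The links' preferences determine the vector $\zeta\in\mathbb R^{m-c}$ of differences of $t$ within components. The equations $\sum_{a\in B}\sigma_a(t)=k_B/n$ then determine $t$. Therefore
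$$\mathbb E\,\kappa=\sum_\Gamma\frac{n!}{(n-r)!}\sum_{(k_B)}\int\prod_{e\in\Gamma}\ell_e(t)\;P_\Gamma(t)\,d\zeta. \tag{10}$$
Here $P_\Gamma(t)$ is the probability that the counts $y$ of the other $n-r$ agents leave a remainder $n\sigma(t)-y$ that the links can earn, with positive earnings on all their edges.

Only boundedly many integer vectors $y$ qualify, and they are all within a bounded distance of $n\sigma(t)$. When $r=m-c$, exactly one qualifies for almost every $\zeta$. Indeed, the links' earnings then fill an open parallelepiped, whose edges form a basis of the lattice of integer vectors with zero sum on each component.

The vector $y$ is multinomial with probabilities $D(t)$. Away from the solutions of $D=\sigma$, the probability $P_\Gamma$ is exponentially small. Near a solution $t^*$, put $t=t^*+\xi/\sqrt n$. By Stirling's formula, a qualifying $y$ has probability asymptotic to
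$$n^{-(m-1)/2}\,\varphi\big((S-L)\xi\big),$$
where $\varphi$ is a Gaussian density on $\mathbb R^{m-1}$. Regularity also gives a uniform bound $Cn^{-(m-1)/2}e^{-c_0|\xi|^2}$.

The sum over $(k_B)$ in (10) is a Riemann sum of mesh $1/n$ in $c-1$ variables, which is fine compared with the scale $1/\sqrt n$. It contributes a factor $n^{c-1}$. Let $J_\Gamma$ be the absolute Jacobian of the map from $t$ to $\zeta$ and these $c-1$ sums of $\sigma$.

The terms with $r<m-c$ are then $O(1/n)$. For $r=m-c$, the contribution of $t^*$ tends to
$$\frac{J_\Gamma(t^*)\prod_{e\in\Gamma}\ell_e(t^*)}{|\det(S(t^*)-L(t^*))|}.$$

Finally, $J_\Gamma$ is the reduced Laplacian determinant for the weights $\sigma_a\sigma_b$, after the components of $\Gamma$ are contracted. By the matrix-tree theorem, it is the total weight of the edge sets that complete $\Gamma$ to a spanning tree. Summing over the forests $\Gamma$ on $A$,
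$$\sum_\Gamma J_\Gamma\prod_{e\in\Gamma}\ell_e=\sum_{\text{spanning trees}}\ \prod_{ab}(\sigma_a\sigma_b+\ell_{ab})=\det(S+L).$$
This proves (4). ∎

## Appendix: the mean in small problems

For two, three and four agents, formula (3) reads respectively
$$3-4\left(\tfrac12\right)^m,\qquad 9-16\left(\tfrac23\right)^m+8\left(\tfrac13\right)^m,\qquad 27-\tfrac{121}2\left(\tfrac34\right)^m+45\left(\tfrac12\right)^m-\tfrac{25}2\left(\tfrac14\right)^m.$$

| | $m=1$ | $m=2$ | $m=3$ | $m=4$ | $m=10$ | $m\to\infty$ |
|---|---|---|---|---|---|---|
| $n=2$ | 1 | 2 | 2.50 | 2.75 | 3.00 | 3 |
| $n=3$ | 1 | 2.78 | 4.56 | 5.94 | 8.72 | 9 |
| $n=4$ | 1 | 3.44 | 6.91 | 10.62 | 23.64 | 27 |
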